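\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Oo{\mathcal{O}}
\newcommand\m{\mathfrak{m}}
\newcommand\pp{\mathfrak{p}}
\newcommand\Qq{\mathbb{Q}}
\newcommand\Zz{\mathbb{Z}}
\newcommand\Rr{\mathbb{R}}
\newcommand\Cc{\mathbb{C}}
\newcommand\Ff{\mathbb{F}}
\newcommand\MM{\mathbb{M}}
\newcommand\RV{\mathrm{RV}}
\newcommand\RVb{\RV_{\bullet}}
\newcommand\rv{\mathrm{rv}}
\newcommand\ac{\mathrm{ac}}
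\newcommand\acl{\mathrm{acl}}
\newcommand\dcl{\mathrm{dcl}}
\newcommand\Sh{\mathrm{Sh}}
\newcommand\pre{\preccurlyeq}

\title{Linear orders in henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a henselian valued field has an NIP expansion by a linear order if
and only if its residue field has characteristic zero and has such an expansion.
In particular, every linear order on the field \(\Qq_p\) creates the
independence property. We also determine which dp-finite fields and which
\(p\)-adic imaginary sets can be ordered in an NIP expansion, and we prove that
every linear order interpretable in \(\Qq_p\) or in \(\Cc((t))\) comes from the
value group.
\end{abstract}

\section{Introduction}

Linear orders and henselian valuations are the two main sources of unstable
structures without the independence property (NIP). By theorems of Delon
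\cite{Del} and of Gurevich and Schmitt \cite{GS}, a henselian valued field of
residue characteristic zero is NIP as soon as its residue field is. The fields
\(\Qq_p\) and the algebraically closed valued fields are NIP as well. It is
natural to ask when the two kinds of structure can live on the same set.

Chernikov asked whether an NIP theory can be expanded by a linear order on its
universe so as to remain NIP (see \cite{SS}). The order is not required to be
compatible with the existing structure in any way. Shelah and Simon \cite{SS}
showed that this can be done when algebraic closure is trivial, and they gave two
\(\omega\)-stable theories for which it cannot. So the answer depends on the
theory. Their results do not decide it for \(\Qq_p\) and, as far as we know, the
question has remained open for this field and for henselian fields of
characteristic zero in general. We answer it here, for all henselian valued
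fields, relative to the residue field.

\begin{definition}
A set \(X\) interpretable in a structure \(M\) is \emph{orderable} if there are
\(N\succcurlyeq M\) and a linear order \(<\) on \(X(N)\) such that \((N,<)\) is
NIP. The structure \(M\) is orderable if its universe is; this only depends on
the theory of \(M\).
\end{definition}

A companion problem is to describe the linear orders that are already
interpretable. Orders definable in o-minimal structures were studied by Onshuus
and Steinhorn \cite{OS} and classified, in o-minimal groups, by Ramakrishnan
\cite{Ram}. Pakhomov and Zapryagaev \cite{PZ} proved that the orders
interpretable in Presburger arithmetic are scattered of finite Hausdorff rank. In
algebraically closed valued fields, it follows from the stable domination
theorems of \cite{HHM} that interpretable orders come from the value group. We
obtain the same conclusion in fields such as \(\Qq_p\), where stable domination
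is not available.

\subsection{Obstructions arising from torsion}

Shelah and Simon prove that a linearly ordered structure which defines an
infinite \(\Ff_p\)-vector space has the independence property
\cite[Theorem~2.1]{SS}. This rules out the infinite fields of positive
characteristic. It says nothing about \(\Qq_p\), whose definable groups are
\(p\)-adic Lie groups. Nor does it apply to the valued field \(\Cc_p\) through
its residue field, because a linear order does not pass to quotients. In fact,
the pure field \(\Cc_p\) is orderable: it is isomorphic to \(\Cc=\Rr^2\), which
can be ordered lexicographically.

\subsection{Obstructions arising from square roots}

A henselian valuation of characteristic zero selects one of the two square roots
of every element close to \(1\). A linear order also selects one. It is known
that competing selections of this kind can produce the independence property.
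This idea appears in Johnson's work on fields with several valuations
\cite[Chapter~11]{JohThesis}, and Halevi, Hasson and Jahnke \cite{HHJ} proved
that, in an NIP field, a definable henselian valuation is comparable with every
other definable valuation.

These results compare two field topologies, and an arbitrary linear order does
not come with one. We show that the obstruction is nevertheless present for
arbitrary orders, and that it is the only one, apart from torsion and the
residue field itself.

\subsection{An Ax-Kochen-Ershov principle for linear orders}

Let \(K\) be a non-trivially valued henselian field with residue field \(k\) and
value group \(\Gamma\).

\begin{theorem*}[Theorem~\ref{AKE}]
The valued field \(K\) is orderable if and only if \(k\) has characteristic zero
and the field \(k\) is orderable.
\end{theorem*}

So \((\Qq_p,+,\cdot,<)\) has the independence property for every linear order
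\(<\), although \(\Qq_p\) is dp-minimal and distal. An algebraically closed
valued field is orderable exactly when its residue characteristic is zero. Using
Johnson's classification \cite{JohVI}, we also show that an infinite dp-finite
field is orderable if and only if it is elementarily equivalent to a Hahn field
over \(\Rr\) or \(\Cc\) (Corollary~\ref{dp finite}).

When \(K\) is not orderable, very few of its imaginary sets are. Let \(\RVb\)
denote the family of leading term sorts (see Section~\ref{sec:hens}).

\begin{theorem*}[Theorem~\ref{imaginary} and Corollary~\ref{padic}]
Assume that \(K\) has characteristic zero and is not orderable. Then every
orderable interpretable set is internal to \(\RVb\). If \(K\) is \(p\)-adically
closed, an interpretable set is orderable if and only if it is in definable
bijection with a definable subset of some \(\Gamma^n\).
\end{theorem*}

Our last result is about interpretable orders and does not assume NIP.

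\begin{theorem*}[Theorem~\ref{definable}]
Assume that \(K\) has residue characteristic zero, or is finitely ramified of
mixed characteristic, and that no field elementarily equivalent to \(k\)
interprets an infinite linear order. Then every linear order interpretable in
\(K\) is definably isomorphic to one interpretable in the ordered group
\(\Gamma\).
\end{theorem*}

This applies when \(k\) is finite, separably closed or pseudofinite. It implies
that no \(p\)-adically closed field interprets an infinite dense linear order.

\subsection{Sketch of the proof}

The first theorem is proved in two steps. In an NIP structure, translating an
order by a generic element turns it into an externally definable order which is
invariant under translations. Multiplying by a generic unit then makes it
invariant under a multiplicative subgroup of bounded index. For such an order,
either the maximal ideal is convex in the valuation ring, and the residue field
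is ordered, or some element \(r\) is very small for the valuation while
multiplication by \(r\) is strongly expanding for the order. In mixed
characteristic, a non-standard power of \(p\) is always such an element.

The second step (Proposition~\ref{roots}) shows that such an \(r\) produces the
independence property. Consider the curve \(y_i^2=1+ix\), for \(1\leq i\leq n\),
and a function \(g\) on it which has a simple zero at \((0,1,\ldots,1)\) and
whose only pole is \((0,\varepsilon_1,\ldots,\varepsilon_n)\), where
\(\varepsilon_i=\pm1\). Hensel's lemma gives a solution of \(g=r\) close to the
first point. Seen through the order, this solution behaves as if it were close to
the second point. In this way we realize every pattern of signs.

For the other two theorems, we remove the field coordinates of an imaginary one
at a time, relative to \(\RVb\), using preparation of unary sets. Analyses of
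this type are used in the classification of imaginaries \cite{HR,RKV}, but we do
not need any elimination theorem. The problem reduces to showing that a function
into an ordered set is constant on certain balls. A function which is not
constant would yield a non-trivial translation invariant preorder.

\subsection{Overview of the paper}

Section~\ref{sec:prel} collects the results that we use on NIP groups and
henselian fields. In Section~\ref{sec:descent}, we show that orders descend to
the residue field. Section~\ref{sec:im} deals with orders on imaginary sets. The
main theorems and their corollaries are deduced in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prel}

\subsection{Model theoretic preliminaries}

Definable and interpretable sets may use parameters, and \(\dcl\) and \(\acl\)
are computed with imaginaries. We write \(\MM\) for a sufficiently saturated and
homogeneous model. An interpretable set \(X\) is \emph{internal} to a family of
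sorts \(S\) if \(X(\MM)\subseteq\dcl(A\cup S(\MM))\) for some small set \(A\).

A relation on \(M\) is \emph{externally definable} if it is the trace of a
relation definable in an elementary extension. Let \(M^{\Sh}\) be the expansion
of \(M\) by all such relations. We use the following three standard results.

\begin{theorem}[{Shelah; \cite[Corollary~3.24]{Sim}}]\label{shelah}
If \(M\) is NIP, then so is \(M^{\Sh}\).
\end{theorem}

\begin{theorem}[{Baldwin--Saxl; \cite[Theorem~2.13]{Sim}}]\label{BS}
For every uniformly definable family of subgroups in an NIP structure, there is
an integer \(N\) such that every finite intersection of members of the family is
the intersection of at most \(N\) of them.
\end{theorem}

\begin{theorem}[{Shelah, Hrushovski--Pillay; \cite[Section~5]{HP},
\cite[Chapter~8]{Sim}}]\label{G00}
Let \(G\) be an abelian group definable in an NIP structure \(\MM\). Then \(G\)
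has a smallest type-definable subgroup \(G^{00}\) of bounded index, which is
type-definable over the parameters of \(G\). Moreover, some global type on \(G\)
is invariant under translation by \(G^{00}\).
\end{theorem}

Let \(M\prec\MM\) be small and contain the parameters of \(G\). We say that
\(t\in G\) is \emph{generic over \(M\)} if it realizes the restriction to \(M\)
of such a type. Then \(t+g\equiv_M t\) for every \(g\in G^{00}\cap G(M)\).

\begin{lemma}\label{connected}
Let \(\MM\) be NIP.
\begin{enumerate}
\item If \(K\) is an infinite definable field, then \((K,+)^{00}=K\).
\item If \(\Oo\) is a definable valuation ring of characteristic zero, then
\((\Oo,+)^{00}\supseteq\bigcap_{n\geq1}n\Oo\).
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, the subgroup is preserved by definable group automorphisms, hence
by multiplication by units. A local ring is additively generated by its units, so
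the subgroup is an ideal. The first assertion follows, since the zero ideal has
unbounded index.

Let \(\m\) be the maximal ideal of \(\Oo\). If \(u\in\bigcap_n n\Oo\) is not in
the ideal \(\Oo^{00}\), then \(\Oo^{00}\subseteq u\m\). But \(\Zz\) embeds in
\(\Oo/u\m\), so the definable subgroup \(u\m\) has infinite, hence unbounded,
index. This is a contradiction.
\end{proof}

\begin{definition}
A \emph{group preorder} on an abelian group \(G\) is a total preorder \(\pre\)
which is invariant under translations. Its \emph{kernel} is the subgroup
\(J=\{x: 0\pre x\pre 0\}\). It is \emph{trivial} if \(J=G\), and it is a
\emph{group order} if \(J=0\).
\end{definition}

The quotient \(G/J\) is an ordered abelian group, so it is torsion free. We write
\(|x|\) for the absolute value of the image of \(x\) in \(G/J\), and \(x\ll y\)
if \(n|x|<|y|\) for every \(n\geq1\).

\begin{lemma}\label{group order}
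Let \(M\) be an NIP expansion of an infinite field \(K\) which defines a linear
order on \(K\). Then \((K(M),+)\) has an externally definable group order. In
particular, \(K\) has characteristic zero.
\end{lemma}

\begin{proof}
Let \(t\) be generic in \((K,+)\) over \(M\). For \(x,y\in K(M)\), let \(x\pre
y\) if \(t+x\leq t+y\). By Lemma~\ref{connected}, we have \(t+z\equiv_M t\) for
every \(z\in K(M)\), so this order is invariant under translations.
\end{proof}

\subsection{Henselian fields of characteristic zero}\label{sec:hens}

Let \((K,v)\) be a non-trivially valued henselian field of characteristic zero,
with valuation ring \(\Oo\), maximal ideal \(\m\), residue field \(k\) and value
group \(\Gamma\). It is \emph{finitely ramified} if \(k\) has characteristic
\(p>0\) and the interval \([0,v(p)]\) is finite. It is \emph{\(p\)-adically
closed} if it is elementarily equivalent to a finite extension of \(\Qq_p\).

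Every coarsening of \(v\) is externally definable, since its valuation ring is
given by a cut of \(\Gamma\). For a model \(M\), we write
\[R_M=\Qq\cdot\Oo(M)\qquad\text{and}\qquad\pp_M=\bigcap_{n\geq1}n\m(M).\]
Then \(R_M\) is the smallest coarsening of \(\Oo(M)\) containing \(\Qq\). It is a
henselian valuation ring with maximal ideal \(\pp_M\). In residue characteristic
zero, we have \(R_M=\Oo(M)\).

\begin{theorem}[{\cite{Del,GS}; see \cite[Appendix~A]{Sim} and
\cite[Proposition~2.5]{JS}}]\label{transfer}
Let \(k\) be an NIP expansion of a field of characteristic zero and let
\(\Gamma\) be an ordered abelian group. Then the Hahn field \(k((t^\Gamma))\),
with its valuation, its leading coefficient map \(\ac\) and the given structure
on \(k\), is NIP.
\end{theorem}

\begin{theorem}[{\cite{Pas}, \cite[Theorem~6.2]{ADJ}}]\label{embedded}
Assume that the pure valued field \(K\) has residue characteristic zero or is
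finitely ramified. Then every definable subset of \(k^n\) is definable in the
field \(k\), and every definable subset of \(\Gamma^n\) is definable in the
ordered group \(\Gamma\).
\end{theorem}

For \(n\geq1\), let \(\RV_n=K^\times/(1+n\m)\cup\{0\}\), let \(\rv_n:K\to\RV_n\)
be the projection and let \(\RVb\) be the union of the \(\RV_n\). A set
\(Y\subseteq K\) is \emph{\(m\)-prepared} by a finite set \(C\subseteq K\) if
whether \(y\in Y\) only depends on \((\rv_m(y-c))_{c\in C}\).

The following result goes back to Flenner \cite{Fle}. It holds in every
\(1\)-h-minimal valued field, and pure henselian fields of characteristic zero
are \(1\)-h-minimal \cite[Section~6]{CHR}. It is all that we use about this
notion.

\begin{proposition}[{\cite[Corollary~2.3.4 and Lemma~2.3.1]{CHRV}}]\label{prep}
Let \(K\) be \(1\)-h-minimal and let \(A\subseteq K\).
\begin{enumerate}
\item For every \(A\)-definable \(W\subseteq K\times\RV_n^r\), there are a finite
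\(A\)-definable set \(C\subseteq K\) and \(m\geq1\) such that all the fibers
\(W_\xi\subseteq K\) are \(m\)-prepared by \(C\).
\item Every finite \(A\)-definable subset of \(K\) injects \(A\)-definably in
some \(\RV_n^r\). In particular, \(K\cap\acl(A)\subseteq\dcl(A\cup\RVb)\).
\end{enumerate}
\end{proposition}

\begin{remark}\label{prep rem}
\begin{enumerate}
\item By compactness, for every definable family of subsets of \(K\), there are
\(m\) and \(N\) such that each member is \(m\)-prepared by a set of at most \(N\)
points.
\item If \(Y\) is \(m\)-prepared by \(C\) and the ball \(y+e\m\) does not meet
\(C\), then \(y+me\m\) is contained in \(Y\) or disjoint from it. Indeed, for
\(z,z'\in y+me\m\) and \(c\in C\), we have \(v(z-z')>v(m)+v(e)\geq v(m)+v(z-c)\).
\end{enumerate}
\end{remark}

\section{Descent of orders to the residue field}\label{sec:descent}

Let \(M\) be an arbitrary expansion of a henselian valued field of characteristic
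zero. This section is devoted to the following statement.

\begin{theorem}\label{descent}
Assume that \(M\) is NIP and that \((R_M,+)\) has a non-trivial externally
definable group preorder. Then \(k\) has characteristic zero and is orderable.
\end{theorem}

We allow preorders because they appear naturally in Section~\ref{sec:im}.

\subsection{Signs of square roots}

\begin{proposition}\label{roots}
Let \(\pre\) be a definable relation whose restriction to \(R_M\) is a group
preorder. Assume that there is \(r\in\pp_M\) such that \(z\ll rz\) for every
\(z\in R_M^\times\). Then \(M\) has the independence property.
\end{proposition}

\begin{proof}
We write \(R=R_M\) and \(\pp=\pp_M\). Note that an element of \(K\) has at most
one square root in \(1+2\m\). Let
\[\phi(a;b,c):=\exists y\ \big(y\in1+2\m\ \wedge\ y^2=1+ab\ \wedge\ 0\prec
cy\big).\]
Fix \(n\geq1\) and \(\varepsilon\in\{\pm1\}^n\). It suffices to find \(b\) and
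\(c\) such that, for \(1\leq i\leq n\), the formula \(\phi(i;b,c)\) holds if and
only if \(\varepsilon_i=1\). Since \(1\ll r\), the element \(r\) is not in the
kernel. So, if all the \(\varepsilon_i\) are \(1\), we can take \(b=0\) and
\(c=\pm r\). Assume from now on that some \(\varepsilon_i\) is \(-1\).

Let \(E=\Qq(x,y_1,\ldots,y_n)\) be the function field given by \(y_i^2=1+ix\).
The polynomials \(1+ix\) have distinct roots, so they are independent modulo
squares and \([E:\Qq(x)]=2^n\). The place \(x=0\) splits completely in \(E\). Let
\(P\) and \(P'\) be the places above it with \(y_i(P)=1\) and
\(y_i(P')=\varepsilon_i\) for all \(i\). They are distinct and have residue field
\(\Qq\). Let \(V_N=L(NP')\) be the \(\Qq\)-vector space of functions which are
regular away from \(P'\) and have a pole of order at most \(N\) at \(P'\). Then
\(\dim V_N/V_{N-1}\leq1\). By the Riemann--Roch theorem, there is \(N_0\geq1\)
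such that:
\begin{enumerate}[(a)]
\item some \(g\in V_{N_0}\) has a simple zero at \(P\);
\item for every \(N>N_0\), there is \(h\in V_N\setminus V_{N-1}\) with \(hy_i\in
V_N\) for all \(i\).
\end{enumerate}
Indeed, we take \(g\) in \(L(N_0P'-P)\setminus L(N_0P'-2P)\) and \(h\) in
\(L(NP'-Z)\setminus L((N-1)P'-Z)\), where \(Z\) is the sum of the polar divisors
of the \(y_i\), whose support does not contain \(P'\).

\begin{claim}
There is an embedding \(E\to K(M)\) which sends \(g\) to \(r\) and under which
\(R\) induces the valuation ring of \(P\).
\end{claim}

\begin{proof}
Since \(\Qq\subseteq R\) and \(0\neq r\in\pp\), the element \(r\) is
transcendental and \(R\) induces the \(r\)-adic valuation on \(\Qq(r)\). By (a),
\((E,P)\) is a finite immediate extension of \(\Qq(g)\) with its \(g\)-adic
valuation. The residue characteristic is zero, so \((E,P)\) embeds in the
henselization of \(\Qq(g)\). As \(R\) is henselian, the map \(g\mapsto r\)
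extends to this henselization.
\end{proof}

We identify \(E\) with its image. Then \(V_N\subseteq R\), \(x\in\pp\) and
\(y_i\in1+\pp\subseteq1+2\m\). Let
\[W_N=\{w\in R: |w|\leq|w'|\text{ for some }w'\in V_N\}\]
be the convex hull of \(V_N\). It is a \(\Qq\)-subspace of \(R\).

As \(V_{N_0}\) contains \(1\), it has a basis of functions that do not vanish at
\(P\). These are units of \(R\). Let \(z\) be an element of this basis with
\(|z|\) maximal. By hypothesis, \(z\ll gz\), and hence \(w\ll gz\) for every
\(w\in V_{N_0}\). So \(gz\in V_{2N_0}\) is not in \(W_{N_0}\). It follows that
there is \(N>N_0\) with \(V_N\not\subseteq W_{N-1}\).

Let \(h\) be given by (b) for this \(N\). Since \(V_N=\Qq h+V_{N-1}\), we have
\(h\notin W_{N-1}\). In other words, \(|w|<|h|\) for every \(w\in V_{N-1}\).
Changing its sign, we may assume that \(0\prec h\). Now \(y_i-\varepsilon_i\)
vanishes at \(P'\) and \(hy_i\in V_N\), so
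\[hy_i-\varepsilon_ih\in V_{N-1}.\]
Therefore \(0\prec hy_i\) if and only if \(\varepsilon_i=1\), and we can take
\(b=x\) and \(c=h\).
\end{proof}

\subsection{Invariant preorders}

We first shrink the kernel.

\begin{lemma}\label{kernel}
Under the hypotheses of Theorem~\ref{descent}, some NIP expansion of \(M\)
defines \(R_M\) and a group preorder on \(R_M\) whose kernel contains no unit.
\end{lemma}

\begin{proof}
Replacing \(M\) by \(M^{\Sh}\), we may assume that \(R=R_M\) and the given
preorder are definable. Let \(J\) be the kernel and, for \(a\in R\), let
\(J_a=\{x\in R: ax\in J\}\). Since \(J\neq R\) and \(R\) is additively generated
by its units, some unit \(e\) is not in \(J\). So every unit \(z\) lies outside
of \(J_{e/z}\). By Theorem~\ref{BS}, there is \(N\) such that every finite set of
units is disjoint from some \(J_{a_1}\cap\ldots\cap J_{a_N}\).

By compactness, we find \(a_1,\ldots,a_N\in R\) in an elementary extension such
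that \(J_{a_1}\cap\ldots\cap J_{a_N}\) contains no unit of \(R_M\). Comparing the
tuples \((a_1x,\ldots,a_Nx)\) lexicographically, we obtain an externally
definable group preorder on \(R_M\) whose kernel contains no unit. We conclude by
Theorem~\ref{shelah}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{descent}]
Let \(\MM\) be a monster model of the expansion given by Lemma~\ref{kernel}. It
defines a ring \(R\) containing \(\Oo\) and \(\Qq\), hence containing
\(R_{\MM}\), and a group preorder \(\pre_0\) on \(R\) whose kernel contains no
unit of \(R\).

Assume first that \(k\) has characteristic \(p>0\). Given \(n\geq1\), every large
enough power \(r\) of \(p\) satisfies
\[r\in n\m\quad\text{and}\quad\forall z\in R^\times\ \ n|z|<|rz|.\]
By saturation, some \(r\) satisfies these conditions for all \(n\). Then \(\MM\)
has the independence property by Proposition~\ref{roots}, a contradiction.

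So \(k\) has characteristic zero and \(R=\Oo\). Let \(H=(\Oo^\times)^{00}\). Fix
a small \(M_0\prec\MM\) which contains the parameters of \(\pre_0\) and meets
every coset of \(H\) in \(\Oo^\times\). In particular, two units with the same
type over \(M_0\) are in the same coset of \(H\).

Let \(t\) be generic in \((\Oo,+)\) over \(M_0\). By Lemma~\ref{connected}, we
have \(t+a\equiv_{M_0}t\) for every \(a\in\Oo(M_0)\). As \(t\) and \(t+1\) cannot
both be in \(\m\), all of these elements are units. It follows that
\begin{equation}\label{eq:t}
1+a/t\in H\quad\text{for every }a\in\Oo(M_0).
\end{equation}
Dividing \(t\) by an element of \(\Oo^\times(M_0)\) preserves \eqref{eq:t}, so we
may also assume that \(t\in H\).

Let \(M_1\prec\MM\) be small and contain \(M_0\) and \(t\). Say that a group
preorder on \(\Oo(M_1)\) is \emph{admissible} if it is externally definable, it
is invariant under multiplication by \(H\cap M_1\) and its kernel contains no
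unit. Admissible preorders exist: if \(c\) is generic in \(\Oo^\times\) over
\(M_1\), the relation \(cx\pre_0cy\) is one.

\begin{claim}\label{small}
For every admissible preorder \(\pre\) and every \(u\in\m(M_1)\), we have
\(|u|<|1|\).
\end{claim}

\begin{proof}
We first check that
\begin{equation}\label{eq:dom}
n|ax|\leq|tx|\quad\text{for all }a\in\Oo(M_0),\ x\in\Oo(M_1)\text{ and }n\geq1.
\end{equation}
We may assume that \(0\pre tx\). By \eqref{eq:t}, we can multiply this inequality
by \(1\pm na/t\). We get \(0\pre tx\pm nax\), which is \eqref{eq:dom}.

Now assume that \(|1|\leq|u|\) and let \(r=t^2u\in\m(M_1)\). For every
\(z\in\Oo^\times(M_0)\) and \(n\geq1\), we have
\[n|z|\leq|t|\leq|tu|=|z^{-1}\cdot tuz|\leq|t\cdot tuz|=|rz|.\]
The first and last inequalities are instances of \eqref{eq:dom}, and the second
one holds because \(t\in H\). Since \(z\) is not in the kernel, we get \(z\ll
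rz\). Every element of \(\Oo^\times(M_1)\) is the product of such a \(z\) by an
element of \(H\cap M_1\). So \(z\ll rz\) holds for all \(z\in\Oo^\times(M_1)\).
By Proposition~\ref{roots}, \(M_1^{\Sh}\) has the independence property,
contradicting Theorem~\ref{shelah}.
\end{proof}

Fix an admissible preorder \(\pre\). For every \(z\in\Oo^\times(M_1)\), the
preorder \(zx\pre zy\) is also admissible. Applying Claim~\ref{small} to it, we
see that \(|w|<|z|\) for every \(w\in\m(M_1)\). So \(\m(M_1)\) is a convex
subgroup of \(\Oo(M_1)\) containing the kernel, and \(\pre\) induces a linear
order on \(k(M_1)\). This order is definable in the NIP structure \(M_1^{\Sh}\).
Hence \(k\) is orderable.
\end{proof}

\section{Orders on imaginaries}\label{sec:im}

Let \(K\) be a sufficiently saturated henselian valued field of characteristic
zero, either pure or with a \(1\)-h-minimal expansion. In this section, we give
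two conditions under which an ordered interpretable set is internal to \(\RVb\)
(Propositions~\ref{NIP internal} and~\ref{def internal}).

\subsection{Remote balls}

\begin{definition}
Let \(A\subseteq K\) be small. A ball \(D=x+d\Oo\), with \(d\neq0\), is
\emph{\(A\)-remote} if
\[v(d)>v(x-c)+v(n)\quad\text{for all }c\in K\cap\acl(A)\text{ and }n\geq1.\]
\end{definition}

Equivalently, all the maps \(y\mapsto\rv_n(y-c)\) are constant on \(D\). So
closed subballs of \(D\) are \(A\)-remote and, by Proposition~\ref{prep}:
\begin{equation}\label{eq:hom}
\text{all the points of an \(A\)-remote ball have the same type over }A\cup\RVb.
\end{equation}

\begin{lemma}\label{criterion}
Let \(X\) be interpretable over a small set \(A_0\subseteq K\). Assume that, for
every small \(A\) with \(A_0\subseteq A\subseteq K\), every
\((A\cup\RVb)\)-definable partial function \(f:K\to X\) is constant on every
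\(A\)-remote ball contained in its domain. Then
\(X\subseteq\dcl(A_0\cup\RVb)\).
\end{lemma}

\begin{proof}
Every \(e\in X\) is definable over finitely many elements of \(K\). By induction
on their number, it suffices to prove that if \(A\supseteq A_0\) is small, \(x\in
K\) and \(e\in\dcl(A\cup\{x\}\cup\RVb)\), then \(e\in\dcl(A\cup\RVb)\).

Write \(e=f(x)\), where \(f:K\to X\) is an \((A\cup\RVb)\)-definable partial
function. Consider the following conditions on \(x'\):
\[\rv_n(x'-c)=\rv_n(x-c),\quad\text{for }c\in K\cap\acl(A)\text{ and }n\geq1.\]
If \(x'\neq x\) satisfies them, then \(x+(x'-x)\Oo\) is \(A\)-remote. By
\eqref{eq:hom}, this ball is contained in the domain of \(f\), so \(f(x')=e\). By
compactness, finitely many of the conditions imply \(f(x')=e\). Hence \(e\) is
definable over \((K\cap\acl(A))\cup\RVb\), and we conclude by
Proposition~\ref{prep}.2.
\end{proof}

\subsection{Orders in NIP expansions}

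\begin{proposition}\label{NIP internal}
Assume that \(k\) has positive characteristic or is not orderable. Then every
orderable interpretable set \(X\) is internal to \(\RVb\).
\end{proposition}

\begin{proof}
We may assume that \(K\) is a reduct of an NIP monster model \(\MM\) which
defines a linear order \(\leq\) on \(X\). Remote balls and \eqref{eq:hom} refer
to the original language. Let \(A\) and \(f\) be as in Lemma~\ref{criterion}, in
the original language, and let \(x+d\Oo\) be an \(A\)-remote ball in the domain
of \(f\). Since subballs are remote too, it suffices to prove that
\(f(x+d)=f(x)\).

By saturation, there is \(e\in K^\times\) such that \(x+e\Oo\) is \(A\)-remote
and \(d/e\in\bigcap_nn\Oo\). Indeed, any finite number of these requirements are
met by \(e=d/N\), for a suitable integer \(N\). By \eqref{eq:hom}, the function
\(f\) is defined on \(x+e\Oo\).

Let \(M\prec\MM\) be small and contain \(x\), \(d\), \(e\) and the parameters of
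\(f\) and \((X,\leq)\). Let \(t\) be generic in \((\Oo,+)\) over \(M\) and let
\(y=x+et\). For every \(u\in R_M\), the element \(du/e\) is in \(\bigcap_nn\Oo\).
So \(y+du\in x+e\Oo\) and, by Lemma~\ref{connected}, \(y+du\equiv_My\) in
\(\MM\). It follows that
\[u\pre u'\iff f(y+du)\leq f(y+du')\]
is an externally definable group preorder on \(R_M\). By Theorem~\ref{descent},
it is trivial. So the fiber \(Y=f^{-1}(f(y))\) contains \(y+d\Qq\).

The set \(Y\) is definable in the original language, so it is \(m\)-prepared by a
finite set \(C\), for some \(m\). The image of \(\Qq\) in \(K/m^{-1}\m\) is
infinite, whatever the residue characteristic. So there is \(\lambda\in\Qq\) such
that \(y+d\lambda+dm^{-1}\m\) does not meet \(C\). By Remark~\ref{prep rem}.2, we
have \(y+d\lambda+d\m\subseteq Y\). Therefore the point \(w=y+d(\lambda-1)\in Y\)
satisfies the formula
\[\forall z\ \big(\rv_1(z-w)=\rv_1(d)\rightarrow f(z)=f(w)\big).\]
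This formula in \(w\) has parameters in \(A\cup\RVb\). Since \(w\in x+e\Oo\), it
also holds of \(x\), by \eqref{eq:hom}. Taking \(z=x+d\), we get \(f(x+d)=f(x)\).
\end{proof}

\subsection{Definable orders}

When the order is definable, we can use \eqref{eq:hom} instead of generic
elements, and NIP is no longer needed.

\begin{proposition}\label{def internal}
Assume that every definable group preorder on \((k,+)\) is trivial, which is
automatic if \(k\) has positive characteristic. Then every interpretable linear
order \((X,\leq)\) is internal to \(\RVb\).
\end{proposition}

\begin{proof}
We apply Lemma~\ref{criterion}, where \(A_0\) contains the parameters of the
order. Let \(A\) and \(f\) be as in that lemma and let \(D=x+d\Oo\) be an
\(A\)-remote ball in the domain of \(f\). By Remark~\ref{prep rem}.1, there are
\(m\) and \(N\) such that each of the sets \(Y_a=\{z: f(z)\leq a\}\), for \(a\in
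X\), is \(m\)-prepared by at most \(N\) points. Let \(q=m\cdot N!\) and
\(J=qd\m\). For \(y\in D\), consider the initial segment
\[I(y)=\{a\in X: a\leq f(z)\text{ for some }z\in y+J\}.\]

\begin{claim}
The set \(I(y)\) does not depend on \(y\in D\).
\end{claim}

\begin{proof}
For \(u\in d\Oo\), the coset \(u+J\) is definable over \(\rv_q(u)\) and
\(\rv_1(d)\). So, by \eqref{eq:hom}, whether \(I(y)\subseteq I(y+u)\) does not
depend on \(y\in D\). Initial segments are totally ordered by inclusion. Hence
the relation \(I(x+u)\subseteq I(x+u')\) is a definable group preorder on
\(d\Oo/J\simeq\Oo/q\m\). This group is a torsion group in positive residue
characteristic, and it is \((k,+)\) otherwise. In both cases the preorder is
trivial.
\end{proof}

Let \(I\) be this common value. If \(f\) is constant on some coset \(y+J\subseteq
D\), then, by \eqref{eq:hom}, it is constant on each of them. Its value on each
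is then the maximum of \(I\), so \(f\) is constant on \(D\), as required.

Otherwise, for \(0\leq i\leq N\), pick \(z_i,z_i'\in x+id+J\) with
\(f(z_i)<f(z_i')\), and let \(a=\max_if(z_i)\). Then \(I\) contains an element
larger than \(a\). So each coset \(x+id+J\) meets both \(Y_a\) and its
complement. Let \(C\) be a set of at most \(N\) points which \(m\)-prepares
\(Y_a\). By Remark~\ref{prep rem}.2, it meets each of the \(N+1\) balls
\(x+id+N!\,d\m\). These balls are pairwise disjoint, because \(i-j\) divides
\(N!\) when \(i\neq j\). This is a contradiction.
\end{proof}

\section{Classifying orderable sets}\label{sec:concl}

We now put the pieces together. Valued fields are pure unless otherwise stated.

\begin{theorem}\label{AKE}
A non-trivially valued henselian field \(K\) is orderable if and only if its
residue field \(k\) has characteristic zero and is orderable.
\end{theorem}

\begin{proof}
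Assume that \(K\) is orderable, and let \(M\) be an NIP expansion of an
elementary extension of \(K\) by a linear order. By Lemma~\ref{group order},
\(K\) has characteristic zero and \(K(M)\) has an externally definable group
order. We restrict it to \(R_M\) and apply Theorem~\ref{descent}.

Conversely, assume that \(k\) is orderable of characteristic zero. By
Lemma~\ref{group order} and Theorem~\ref{shelah}, there are \(k'\equiv k\) and a
group order \(<\) on \((k',+)\) such that \((k',+,\cdot,<)\) is NIP. By the
Ax-Kochen-Ershov theorem, \(K\equiv k'((t^\Gamma))\). Declare a non-zero series
\(x\) to be positive if \(\ac(x)>0\). Exactly one of \(x\) and \(-x\) is
positive. If \(x\) and \(y\) are positive, then \(\ac(x+y)\) is one of
\(\ac(x)\), \(\ac(y)\) and \(\ac(x)+\ac(y)\), so \(x+y\) is positive. We have
defined a linear order, and the resulting structure is NIP by
Theorem~\ref{transfer}.
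\end{proof}

\begin{theorem}\label{imaginary}
Let \(K\) be a non-trivially valued henselian field of characteristic zero which
is not orderable. Then every orderable set interpretable in \(K\), or in a
\(1\)-h-minimal expansion of \(K\), is internal to \(\RVb\).
\end{theorem}

\begin{proof}
By Theorem~\ref{AKE}, the hypothesis of Proposition~\ref{NIP internal} holds.
\end{proof}

\begin{theorem}\label{definable}
Let \(K\) be a non-trivially valued henselian field which has residue
characteristic zero or is finitely ramified of mixed characteristic. Assume that
no field elementarily equivalent to \(k\) interprets an infinite linear order.
Then every linear order \((X,\leq)\) interpretable in \(K\) is definably
isomorphic to one interpretable in the ordered group \(\Gamma\).
\end{theorem}

\begin{proof}
The conclusion descends from an elementary extension, so we may assume that \(K\)
is sufficiently saturated. By Theorem~\ref{embedded} and the hypothesis, every
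definable total preorder on a subset of \(k\) has finitely many classes. So every
definable map from a subset of \(k\) to \(X\) has finite image, and
Proposition~\ref{def internal} applies. Let \(A\) be small, contain the
parameters of the order and satisfy \(X\subseteq\dcl(A\cup\RVb)\).

Fix \(e\in X\). It is definable over \(A\) and non-zero elements
\(\xi_1,\ldots,\xi_r\) of some \(\RV_n\). Let
\(B=A\cup\{v(\xi_1),\ldots,v(\xi_r)\}\). We have \(n\m=\m^j\) for some
\(j\geq1\), with \(j=1\) in residue characteristic zero. Let \(b_1,\ldots,b_s\)
list the images of the \(\xi_i\) in the groups \(K^\times/(1+\m^l)\), for \(1\leq
l\leq j\), by increasing \(l\). Each fiber of \(K^\times/(1+\m)\to\Gamma\) is in
definable bijection with \(k^\times\). In the finitely ramified case, \(\m\) is
principal and each fiber of \(K^\times/(1+\m^{l+1})\to K^\times/(1+\m^l)\) is in
definable bijection with \(k\). So every \(b_i\) lies in a \(Bb_{<i}\)-definable
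set which injects in \(k\), definably with further parameters.

We have \(e\in\dcl(Bb_{\leq s})\). Assume that \(e\in\dcl(Bb_{\leq i})\). Then
\(e=g(b_i)\), where \(g\) is a \(Bb_{<i}\)-definable map to \(X\) whose domain
injects definably in \(k\). The image of \(g\) is a finite \(Bb_{<i}\)-definable
subset of a linear order, so \(e\in\dcl(Bb_{<i})\). By descending induction,
\(e\in\dcl(B)\).

Hence \(X\subseteq\dcl(A\cup\Gamma)\). By compactness, \(X\) is the image of a
definable subset of some power of \(\Gamma\) under a definable map. The pullback
of \(\leq\) is definable in the ordered group \(\Gamma\), by
Theorem~\ref{embedded}.
\end{proof}

For \(p\)-adic fields, we obtain a complete description.

\begin{corollary}\label{padic}
Let \(X\) be interpretable in a \(p\)-adically closed field \(K\). The following
are equivalent:
\begin{enumerate}
\item \(X\) is orderable;
\item \(X\) has a definable linear order;
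\item \(X\) is in definable bijection with a definable subset of some
\(\Gamma^r\).
\end{enumerate}
Moreover, \(K\) interprets no infinite dense linear order. If \(K\) is a finite
extension of \(\Qq_p\), every interpretable linear order is countable and
scattered of finite Hausdorff rank.
\end{corollary}

\begin{proof}
The third statement implies the second by using the lexicographic order, and the
second implies the first because \(K\) is NIP. Assume that \(X\) is orderable. By
Proposition~\ref{NIP internal}, it is internal to \(\RVb\). The kernel of
\(v:\RV_n\setminus\{0\}\to\Gamma\) is a finite group, say of order \(N\). Let
\(\pi\) be a uniformizer. Every element of \(\Gamma\) can be written uniquely as
\(iv(\pi)+N\delta\) with \(0\leq i<N\). Sending it to \(\rv_n(\pi)^i\zeta^N\),
where \(\zeta\in\RV_n\) is any element of valuation \(\delta\), gives a definable
section of \(v\). So \(\RV_n\) is internal to \(\Gamma\), and so is \(X\). The
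third statement now follows from Theorem~\ref{embedded} and elimination of
imaginaries in Presburger arithmetic \cite{Clu}.

If \(K\) is a finite extension of \(\Qq_p\), then, by Theorem~\ref{definable},
every interpretable linear order is interpretable in \((\Zz,+,<)\). So it is
countable and, by \cite{PZ}, scattered of finite Hausdorff rank. Finally, it is a
first-order statement that given formulas interpret, for some parameters, a dense
linear order with at least two elements. It fails in the finite extensions of
\(\Qq_p\), hence in every \(p\)-adically closed field.
\end{proof}

We end with pure fields. As the example of \(\Cc_p\) shows, forgetting the
valuation can change the answer. We use the following result of Jahnke and
Koenigsmann, where \(w\) is the canonical \(\ell\)-henselian valuation.

\begin{theorem}[{\cite{JK}}]\label{canonical}
Let \(\ell\) be a prime and let \(F\) be a field of characteristic zero which
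contains \(\sqrt{-1}\) and a primitive \(\ell\)-th root of unity, and such that
\(F^\times\neq(F^\times)^\ell\). There is a valuation \(w\), definable in the
pure field \(F\), which is comparable with every henselian valuation on \(F\). If
some henselian valuation is strictly finer than \(w\), then the residue field of
\(w\) has no Galois extension of degree \(\ell\).
\end{theorem}

\begin{proposition}\label{pure}
Let \(K\) be an infinite field which has a henselian valuation \(v\) of residue
characteristic \(p>0\). If the pure field \(K\) is orderable, then it is
elementarily equivalent to \(\Cc((t^\Delta))\) for some, possibly trivial,
ordered abelian group \(\Delta\).
\end{proposition}

\begin{proof}
By Robinson's joint consistency theorem, we may assume that \(K\) carries both
\(v\) and a linear order \(<\) such that \((K,+,\cdot,<)\) is NIP. By
Lemma~\ref{group order}, \(K\) has characteristic zero. Let \(v_0\) be the
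coarsening of \(v\) with ring \(\Qq\cdot\Oo\), and let \(k_0\) be its residue
field. If \(k_0\) is algebraically closed, we are done by the Ax-Kochen-Ershov
theorem. Assume that it is not.

By Hensel's lemma, \(1-4p\) is a square in \(k_0\), so \(k_0\) is not real
closed. By the Artin--Schreier theorem and Kummer theory, there are a prime
\(\ell\) and a finite extension \(k_1\) of \(k_0\) which contains \(\sqrt{-1}\)
and a primitive \(\ell\)-th root of unity, and such that
\(k_1^\times\neq(k_1^\times)^\ell\). Let \(F\) be a finite extension of \(K\)
whose residue field for \(v_0\) is \(k_1\). It satisfies the hypotheses of
Theorem~\ref{canonical}; let \(w\) be the resulting valuation. Identifying \(F\)
with a power of \(K\) and ordering it lexicographically, we get an NIP structure
\((F,+,\cdot,<)\).

If \(v\) is a coarsening of \(w\), possibly equal to it, then \(v\) is externally
definable. Otherwise, \(w\) is a proper coarsening of \(v\). So \(w\) is
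henselian and its residue field has no Galois extension of degree \(\ell\). If
that residue field had characteristic zero, all of its elements would be
\(\ell\)-th powers. As \(v_0\) would then refine \(w\), the same would hold in
\(k_1\), which is not the case. So \(w\) has residue characteristic \(p\).

In both cases, the NIP structure \((F,+,\cdot,<)^{\Sh}\) defines a henselian
valuation of residue characteristic \(p\). This contradicts Theorem~\ref{AKE}.
\end{proof}

\begin{corollary}\label{dp finite}
An infinite field of finite dp-rank is orderable if and only if it is
elementarily equivalent to \(\Rr((t^\Delta))\) or \(\Cc((t^\Delta))\) for some,
possibly trivial, ordered abelian group \(\Delta\).
\end{corollary}

\begin{proof}
The fields \(\Rr\) and \(\Cc\) are orderable, so the Hahn fields over them are,
by Theorem~\ref{AKE}. Conversely, by \cite[Theorem~1.3]{JohVI}, an infinite field
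of finite dp-rank has, up to elementary equivalence, a possibly trivial henselian
valuation whose residue field is algebraically closed, real closed or
\(p\)-adically closed. In the last case, we compose it with the valuation of the
residue field. If the residue characteristic is now positive, we apply
Proposition~\ref{pure}. If it is zero, we apply the Ax-Kochen-Ershov theorem.
\end{proof}

\begin{thebibliography}{CHRV23}

\bibitem[ADJ24]{ADJ} S. Anscombe, P. Dittmann and F. Jahnke. Ax-Kochen-Ershov
principles for finitely ramified henselian fields. \emph{Trans. Amer. Math. Soc.}
377 (2024). arXiv:2305.12145.

\bibitem[Clu03]{Clu} R. Cluckers. Presburger sets and \(p\)-minimal fields.
\emph{J. Symb. Log.} 68 (2003).

\bibitem[CHR22]{CHR} R. Cluckers, I. Halupczok and S. Rideau-Kikuchi. Hensel
minimality I. \emph{Forum Math. Pi} 10 (2022).

\bibitem[CHRV23]{CHRV} R. Cluckers, I. Halupczok, S. Rideau-Kikuchi and F.
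Vermeulen. Hensel minimality II: Mixed characteristic and a diophantine
application. \emph{Forum Math. Sigma} 11 (2023). arXiv:2104.09475.

\bibitem[Del81]{Del} F. Delon. Types sur \(\Cc((X))\). \emph{Groupe d'étude de
théories stables} 2 (1978--79). Paris, 1981.

\bibitem[Fle11]{Fle} J. Flenner. Relative decidability and definability in
henselian valued fields. \emph{J. Symb. Log.} 76 (2011).

\bibitem[GS84]{GS} Y. Gurevich and P. H. Schmitt. The theory of ordered abelian
groups does not have the independence property. \emph{Trans. Amer. Math. Soc.}
284 (1984).

\bibitem[HHJ20]{HHJ} Y. Halevi, A. Hasson and F. Jahnke. Definable V-topologies,
henselianity and NIP. \emph{J. Math. Log.} 20 (2020).

\bibitem[HHM08]{HHM} D. Haskell, E. Hrushovski and D. Macpherson. \emph{Stable
domination and independence in algebraically closed valued fields}. Lecture Notes
in Logic 30. Cambridge University Press, 2008.

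\bibitem[HR21]{HR} M. Hils and S. Rideau-Kikuchi. Un principe d'Ax-Kochen-Ershov
imaginaire. arXiv preprint, 2021.

\bibitem[HP11]{HP} E. Hrushovski and A. Pillay. On NIP and invariant measures.
\emph{J. Eur. Math. Soc.} 13 (2011).

\bibitem[JK15]{JK} F. Jahnke and J. Koenigsmann. Uniformly defining
\(p\)-henselian valuations. \emph{Ann. Pure Appl. Logic} 166 (2015).
arXiv:1407.8156.

\bibitem[JS20]{JS} F. Jahnke and P. Simon. NIP henselian valued fields.
\emph{Arch. Math. Logic} 59 (2020). arXiv:1606.08472.

\bibitem[Joh16]{JohThesis} W. Johnson. \emph{Fun with fields}. PhD thesis,
University of California, Berkeley, 2016.

\bibitem[Joh20]{JohVI} W. Johnson. Dp-finite fields VI: the dp-finite Shelah
conjecture. 2020. arXiv:2005.13989.

\bibitem[OS09]{OS} A. Onshuus and C. Steinhorn. On linearly ordered structures of
finite rank. \emph{J. Math. Log.} 9 (2009).

\bibitem[PZ20]{PZ} F. Pakhomov and A. Zapryagaev. Multi-dimensional
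interpretations of Presburger arithmetic in itself. \emph{J. Logic Comput.} 30
(2020).

\bibitem[Pas89]{Pas} J. Pas. Uniform \(p\)-adic cell decomposition and local zeta
functions. \emph{J. Reine Angew. Math.} 399 (1989).

\bibitem[Ram13]{Ram} J. Ramakrishnan. Definable linear orders definably embed
into lexicographic orders in o-minimal structures. \emph{Proc. Amer. Math. Soc.}
141 (2013).

\bibitem[RV23]{RKV} S. Rideau-Kikuchi and M. Vicaría. Imaginaries in
equicharacteristic zero henselian fields. arXiv preprint, 2023.

\bibitem[SS12]{SS} S. Shelah and P. Simon. Adding linear orders. \emph{J. Symb.
Log.} 77 (2012). arXiv:1103.0206.

\bibitem[Sim15]{Sim} P. Simon. \emph{A guide to NIP theories}. Lecture Notes in
Logic 44. Cambridge University Press, 2015.

\end{thebibliography}

\end{document}
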